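# Anomalous exponents and logarithmic phase in the oscillating tails of a dispersion-managed soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tails of a dispersion-managed soliton are studied in the path-averaged Gabitov–Turitsyn equation. It is proved that the accepted pre-exponential factors, $|t|$ for zero and $|t|^3$ for positive average dispersion, are impossible. The exponents that a chirped exponential tail can have are shown to be roots of explicit equations. At zero average dispersion the factor must be $|t|^\mu$ with $\tan\pi\mu=\pi\mu$, the smallest root being $1.4303$. At positive average dispersion the lowest admissible factor is linear. It comes with the phase $2.033\ln|t|$ and with an amplitude fixed by the fiber parameters. An exact relation between the decay rates in time and in frequency is proved with no assumption on the tail.

## I. Introduction

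In a dispersion-managed (DM) fiber line, sections with opposite signs of dispersion alternate, so that the average dispersion is small. Such a line supports DM solitons, pulses that recover their shape after each period and can carry bits. Neighboring solitons of one channel interact through their tails. The form of the tails therefore limits how densely the pulses can be packed.

For a strong dispersion map the soliton obeys the path-averaged equation of Gabitov and Turitsyn [1,2], whose ground states were constructed in Refs. [3,4]. Numerical solutions have a nearly Gaussian core and oscillating exponential tails [2,5]. By a formal argument, Lushnikov [5,6] obtained

$$A(t)\simeq C|t|^{\mu}e^{-b|t|}\cos\Big(\frac{t^2}{2s}+a_1|t|+a_2\Big),\tag{1}$$

where $s$ is the map strength, with $\mu=1$ for zero and $\mu=3$ for nonzero average dispersion.

The rigorous results known to me are upper bounds. Decay faster than any power was proved in Ref. [7]. Exponential decay was proved in Ref. [8] for zero average dispersion and in Ref. [9] for nonnegative average dispersion. A periodic analogue appeared recently [10]. These works determine neither the rate nor the pre-exponential factor.

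This paper shows that both values of $\mu$ in Eq. (1) are incorrect and derives the equations that replace them. A tail of the form (1) corresponds to a singularity, in complex time, of the pulse at the junction of two fibers. The derivation in Ref. [6] amounts to treating the conjugate field as regular at that point. In fact the singularity makes the conjugate field singular too, and the exponent is selected by a coupled system for the two fields.

The exponents found below are necessary conditions. It is not proved that a given soliton has a tail of the chirped exponential form.

## II. Path-averaged equation

Consider a two-step map of strength $s>0$ with average dispersion $d\ge0$, in the units of Ref. [6]. With $T_r=e^{ir\partial_t^2}$, the soliton $A(t)e^{i\lambda z}$, $\lambda>0$, satisfies

$$\lambda A-dA''=\frac1s\int_{-s/2}^{s/2}T_{-r}\big(|T_rA|^2T_rA\big)\,dr .$$

As in Ref. [6], a *soliton* means a nonzero real even solution. It is taken in $L^2$ for $d=0$ and in $H^1$ for $d>0$. The transform $\hat A(\omega)=\int Ae^{i\omega t}dt$ is real and even, and

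$$(\lambda+d\omega^2)\hat A(\omega)=N(\omega)\equiv\frac1{4\pi^2}\iint\frac{\sin sk_1k_2}{sk_1k_2}\,\hat A(\omega+k_1)\hat A(\omega+k_2)\hat A(\omega+k_1+k_2)\,dk_1dk_2.\tag{2}$$

The one result about solitons that is used without proof is that of Refs. [8,9]: there are $c,C>0$ with $|A(t)|\le Ce^{-c|t|}$ and $|\hat A(\omega)|\le Ce^{-c|\omega|}$. Let $b_0$ and $\beta$ be the suprema of the admissible rates $c$ for $A$ and $\hat A$, respectively. Both lie in $(0,\infty]$.

The pulse at a fiber junction is $v=T_{-s/2}A$. Put $v^*(t)=\overline{v(\bar t)}$. Inserting the integral kernel of $T_r$, as in Lemma 2.1 of Ref. [8], gives

$$\lambda v-dv''=\frac1{4\pi s}\iint E_1\Big(\frac{it_1t_2}{2s}\Big)v(t+t_1)v(t+t_2)v^*(t+t_1+t_2)\,dt_1dt_2,\tag{3}$$

where $E_1(\zeta)=\int_1^\infty e^{-\zeta u}du/u$.

Throughout, $n=0$ if $d=0$ and $n=1$ if $d>0$. Also $(p)_j=p(p+1)\cdots(p+j-1)$.

## III. DM soliton tails

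### A. Results

**Theorem 1.** *For every soliton, one of two cases holds.*

1. *$b_0=\beta/s$, where both sides may be infinite.*
2. *$d>0$, $b_0=\sqrt{\lambda/d}<\beta/s$, and $A(t)\sim Ce^{-b_0|t|}$ with $C\neq0$.*

*In both cases $\hat A$ decays along the line $\operatorname{Im}\omega=\eta$, $|\eta|<b_0$, at the exact rate $\beta-s|\eta|$.*

Now consider the following generalization of Eq. (1), as $t\to+\infty$:

$$A(t)=f(t)e^{-bt}\Big[\sum_{j=1}^JC_j\cos\Big(\frac{t^2}{2s}+a_jt+\gamma_j\ln t+\phi_j\Big)+o(1)\Big].\tag{4}$$

Here $b>0$, $C_j>0$, and the real numbers $a_j$ are distinct. The function $f>0$ is regularly varying with index $\mu>-1$, that is, $f(ct)/f(t)\to c^\mu$ for each $c>0$. This allows any logarithmic correction to a power.

**Theorem 2.** *Let a soliton have a tail of the form (4).*

*(i) If $d=0$, then all $\gamma_j$ vanish, $a_j+a_k\ne0$ for all $j,k$, and*

$$\tan\pi\mu=\pi\mu,\qquad \mu=1.4303\ldots,\ 2.4590\ldots,\ \ldots\tag{5}$$

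*(ii) If $d>0$, there are two possibilities. In the first, $\mu=1$ and each $\gamma_j=\pm\alpha$, where $\alpha\approx2.033$ is the only positive root of*

$$\pi\coth\pi\alpha=\frac1\alpha+\frac{2\alpha}{1+\alpha^2}+\frac{12\alpha}{9+\alpha^2}.\tag{6}$$

*In the second, all $\gamma_j$ vanish and $\mu=1+\nu$, where $\nu>4$ solves*

$$\Theta(\nu^2)\equiv(4-\nu^2)\sum_{k\ge4}\frac{k^2-9}{(k^2-1)(k^2-\nu^2)}=\frac53 .\tag{7}$$

*(iii) Let $d>0$. If $f(t)=t$, each wave $j$ has a partner $k$ with $a_k=-a_j$ and $\gamma_k=\gamma_j$, and*

$$C_jC_ke^{i(\phi_j-\phi_k)}=C_*^2\operatorname{sgn}\gamma_j,\qquad C_*\approx193\,\frac{\sqrt d}{s}.\tag{8}$$

*The exact value of $C_*$ is given in Eq. (23). For any $f$, a wave with $a_j=0$ must have $\gamma_j=\alpha$ and $C_jf(t)\sim C_*t$.*

In particular, no soliton obeys Eq. (1) with $\mu=1$, $d=0$, or with $\mu=3$, $d>0$. This remains so if a slowly varying factor is inserted. For $d>0$, the only possible tail consisting of one wave with $a_1=0$ is

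$$A(t)\simeq C_*|t|\,e^{-b|t|}\cos\Big(\frac{t^2}{2s}+\alpha\ln|t|+\phi\Big).\tag{9}$$

### B. Decay rates

*Proof of Theorem 1.* The function $\hat A$ is analytic for $|\operatorname{Im}\omega|<b_0$ and bounded in smaller strips. Let $h(\eta)$ be its exponential decay rate along the line $\operatorname{Im}\omega=\eta$.

Apply the three-lines theorem to $\hat A(\omega)\exp(c_1\omega+ic_2\omega^2)$ with real $c_1,c_2$. It shows that $h$ is concave and that the decay bounds are locally uniform in $\eta$. Since $h$ is even and nonnegative with $h(0)=\beta$, it is positive. If $\beta=\infty$, then $h\equiv\infty$.

Let $\beta<\infty$. Let $h$ be differentiable at $\eta\in(0,b_0)$, and take $\omega=x+i\eta$. For small $|\theta|$ the contours in Eq. (2) can be moved to $\operatorname{Im}k_1=\operatorname{Im}k_2=\theta$. Then

$$N=\frac{I_+(\theta)-I_-(\theta)}{8\pi^2is},$$

where $I_\pm$ is the same integral with kernel $e^{\pm isk_1k_2}/(k_1k_2)$.

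Let $x_1,x_2,x_3$ be the real parts of the three arguments of $\hat A$. Then $x=x_1+x_2-x_3$ and $|e^{\pm isk_1k_2}|=e^{\pm s\theta(x_1+x_2-2x_3)}$. Hence

$$I_\pm(\theta)=O(e^{-cx})\quad\text{if}\quad|c\pm js\theta|<h(\eta+j\theta)\ \text{ for } j=1,2.\tag{10}$$

If $|h'(\eta)|>s$, take $\theta<0$ small. Then (10) holds for both signs with some $c>h(\eta)$.

If $|h'(\eta)|<s$, take $\theta>0$ small. Then (10) holds for $I_+(-\theta)$ and $I_-(\theta)$ with some $c>h(\eta)$. The residues at $k_1=0$ and $k_2=0$ give, as $x\to\infty$,

$$I_-(-\theta)-I_-(\theta)=2\pi i\,\hat A(\omega)\sum_\pm\int_{\operatorname{Im}k=\pm\theta}\hat A(\omega+k)^2\frac{dk}k=o(1)\,\hat A(\omega).$$

In both cases $[\lambda+d\omega^2+o(1)]\hat A=O(e^{-cx})$. Since $|\hat A(x+i\eta)|$ is even in $x$, this contradicts the definition of $h(\eta)$. Thus $h'=-s$ almost everywhere on $(0,b_0)$. It follows that $h(\eta)=\beta-s|\eta|$ and $sb_0\le\beta$.

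Suppose now that $sb_0<\beta$, so that $h$ is bounded below by a positive number. With $\theta<0$ small, the shifted integral continues $N$ analytically, with exponential decay, to $\operatorname{Im}\omega<b_0+|\theta|$. By the definition of $b_0$, the function $\hat A=N/(\lambda+d\omega^2)$ must have a pole on $\operatorname{Im}\omega=b_0$. So $d>0$ and $b_0=\sqrt{\lambda/d}$. The residue at this pole gives case 2. ∎

Write $v(t)=(2\pi)^{-1}\int\hat A\,e^{is\omega^2/2-i\omega t}d\omega$ and move the contour to $\operatorname{Im}\omega=\pm\eta$. Theorem 1 shows that $v$ is analytic for $|\operatorname{Im}t|<\beta$ and that

$$|v(t)|+|v^*(t)|\le Ce^{-\eta|\operatorname{Re}t|}\quad\text{if } 0\le\eta<b_0,\ \ |\operatorname{Im}t|+2s\eta<\beta.\tag{11}$$

The constant is locally uniform in $\operatorname{Im}t$.

### C. Equations near a singular point

Fix $t_0$ with $0<\operatorname{Im}t_0\le\beta$. For $x>0$ put

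$$G(x)=v(t_0-ix),\qquad H(x)=v^*(t_0-ix),$$

$$B[G,H](x)=\int_x^\delta\!\!\int_x^\delta G(y_1)G(y_2)H(y_1+y_2-x)\,dy_1dy_2 .$$

Let $\mathcal R[G]$ stand for any expression $\int_x^{\delta/4}G(y)R(x,y)\,dy+R_0(x)$ in which $R$ and $R_0$ are smooth up to $x=0$ and $y=0$.

**Lemma 1.** *For every sufficiently small $\delta$ and $0<x<\delta/8$,*

$$\lambda G+dG''=\frac{i}{2s}B[G,H]+\mathcal R[G],\tag{12}$$

$$\lambda H+dH''=-\frac{i}{2s}B[H,G]+\mathcal R[H].\tag{13}$$

*Restricting the integration in $B$ to the triangle $y_1+y_2-x<\delta$ changes only the remainder.*

*Proof.* Take $t$ real and split the integral (3) into the quadrants $\epsilon_jt_j>0$, $\epsilon_j=\pm1$. In each quadrant,

$$E_1=\mathcal E(t_1t_2)-\ln(\epsilon_1t_1)-\ln(\epsilon_2t_2)-\tfrac{i\pi}2\epsilon_1\epsilon_2,$$

with one and the same entire function $\mathcal E$.

Replace each half-axis by the path $0\to-i\delta\to-i\delta+\epsilon_j\infty$, taken with the orientation factor $\epsilon_j$. For small $\delta$ this is allowed by (11), because at infinity the kernel grows at most like $\exp[\delta(|t_1|+|t_2|)/2s]$.

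On the vertical piece $t_1=-i\xi$ we have $\ln(\epsilon_1t_1)=\ln\xi-i\pi\epsilon_1/2$. Therefore $\sum_{\epsilon_1}\epsilon_1E_1=i\pi(1-\epsilon_2)$ there, and Eq. (3) becomes

$$\begin{aligned}\lambda v-dv''={}&\frac i{2s}\int_0^\delta\!\!\int_0^\delta v(t-i\xi_1)v(t-i\xi_2)v^*(t-i\xi_1-i\xi_2)\,d\xi_1d\xi_2\\&+\frac1s\int_0^\delta v(t-i\xi)\int_{-\infty-i\delta}^{-i\delta}v(t+t_2)v^*(t+t_2-i\xi)\,dt_2\,d\xi+Z(t).\end{aligned}$$

Here $Z$ is the contribution of the horizontal pieces in both variables. On these pieces the kernel is bounded by $C\exp[\delta|\operatorname{Re}(t_1+t_2)|/2s]$. This growth is absorbed by the factor $v^*$, using (11) with $\eta=3\delta/(4s)$. So $Z$ is analytic for $0\le\operatorname{Im}t<\beta+\delta/2$. The inner integral over $t_2$ is analytic there as well.

The identity therefore continues to $t=t_0-ix$. It gives Eq. (12) with the square $[x,x+\delta]^2$ as the domain of $B$.

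Now replace this square by $[x,\delta]^2$, or by the triangle. In the discarded part the argument of $H$ is at least $\delta$, and at most one of $y_1,y_2$ is below $\delta/4$. Integrating first over the other variable shows that this part has the form $\mathcal R[G]$.

Finally, $v$ is even. So passing from $t_0$ to $-\bar t_0$ turns $(G,H)$ into $(\bar H,\bar G)$, and Eq. (13) follows by conjugation. ∎

If $H$ is replaced by a constant, the leading terms of Eq. (12) give the Laplace transform of the reduced equation of Ref. [6]. Equation (13) has no counterpart there. It shows that the resulting pole $G\sim x^{-2-2n}$ would produce a term $\ln x$ in $H$, so $H$ cannot be constant to leading order.

### D. The interaction integral

Power-law singularities lead to the integral

$$\Phi(p,q)=\int_1^\infty\!\!\int_1^\infty(y_1y_2)^{-p}(y_1+y_2-1)^{-q}\,dy_1dy_2 .$$

Put $l=p+q-2$. The substitution $1/y_1=XZ$, $1/y_2=X(1-Z)/(1-XZ)$ gives $y_1+y_2-1=Xy_1y_2$, and

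$$\Phi(p,q)=\int_0^1\!\!\int_0^1\frac{X^{p+l-1}Z^l(1-Z)^l}{(1-XZ)^{l+1}}\,dZ\,dX=\sum_{j\ge0}\frac{c_j}{p+l+j},\qquad c_j=\frac{\Gamma(l+1+j)^2}{j!\,\Gamma(2l+2+j)}.\tag{14}$$

The integral converges for $\operatorname{Re}l>-1$ and $\operatorname{Re}(p+l)>0$. Since $jc_j\to1$, the series continues $\Phi$ meromorphically to the whole region $\operatorname{Re}l>-1$.

**Lemma 2.** *Let $\operatorname{Re}p>0$, $\operatorname{Re}l\ge0$ and $\Phi(p,q)=0$. Then $q+l$ is not real and $\Phi(q,p)\ne0$.*

*Proof.* For the moment let $p$ be any complex number with $p+l\ne0,-1,-2,\ldots$. Define

$$e_k(y)=\frac{(p)_k}{(p+y)_{k+1}},\qquad\varphi_k=\sum_jc_je_k(l+j),\qquad S_k=(k+1)(k+p)(\varphi_{k+1}-\varphi_k),$$

with $S_{-1}=0$. Note that $\varphi_0=\Phi(p,q)$. Direct substitution gives

$$(k+p)\,[e_{k+1}(y)-e_k(y)]=-(y+1)e_{k+1}(y),$$

$$k\,e_k(y)-(k+1)e_{k+1}(y)=y\,e_k(y)-(y+1)e_k(y+1).$$

Multiply the second identity by $c_j(y+1)$ with $y=l+j$, and sum over $j$. Because $c_{j-1}(l+j)^2=c_j\,j(2l+1+j)$, the sum telescopes to

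$$S_k-S_{k-1}=l(l+1)\varphi_k-\delta_{k0}.\tag{15}$$

The last term is the limit of $c_j(l+j+1)^2e_k(l+j+1)$. The operator on the left of (15) is the birth-and-death operator of a family of continuous dual Hahn polynomials [11].

For fixed $j$, $e_k(l+j)=O(1/k)$. Also $e_k(y+1)/e_k(y)=(p+y)/(p+y+k+1)$. Together these give $|e_k(l+j)|\le Ck^{-1}(1+j)^{-2}$ for $k\ge1$. Hence $\varphi_k=O(1/k)$ and $S_k=O(1)$.

Multiplying (15) by $\bar\varphi_k$ and summing by parts, we obtain

$$\overline{\Phi(p,q)}=l(l+1)\sum_k|\varphi_k|^2+\sum_k(k+1)(k+p)|\varphi_{k+1}-\varphi_k|^2.\tag{16}$$

By (15) the sequence $\varphi_k$ is nonzero, and it tends to zero, so it is not constant. Moreover, $\operatorname{Im}l(l+1)$ has the sign of $\operatorname{Im}l$. So (16) can vanish only if $p$ and $l$ are both real, or if $\operatorname{Im}p\,\operatorname{Im}l<0$.

Under the hypotheses of the lemma the first case is impossible, since (16) would be positive. In the second case $\operatorname{Im}q=\operatorname{Im}l-\operatorname{Im}p$ has the sign of $\operatorname{Im}l$. Then $q+l$ is not real, and (16) with $p$ and $q$ interchanged shows that $\Phi(q,p)\ne0$. ∎

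### E. Selection of the exponent

Put $D(p)=\lambda$ if $d=0$, and $D(p)=d\,p(p+1)$ if $d>0$. The next lemma assumes nothing about the behavior of $H$.

**Lemma 3.** *Suppose that $x^jG^{(j)}(x)/G(x)\to(-1)^j(p)_j$ as $x\to0$ for all $j$, where $P=\operatorname{Re}p>0$. Let $q=2+2n-p$. Then $\Phi(p,q)\neq0$,*

$$W(x)\equiv x^{2+2n}G(x)H(x)\to W_0=-\frac{2isD(p)}{\Phi(p,q)},\tag{17}$$

*and for every integer $m>P+3$,*

$$(q+2n)_m\,\big[D(q)\Phi(p,q)+D(p)\Phi(q,p)\big]=0.\tag{18}$$

*In (18) the zeros of the first factor cancel the poles of $\Phi(q,p)$.*

*Proof.* Choose $\delta$ so small that on $(0,2\delta]$ the function $|G|$ decreases and $|xG'/G+p|\le\frac14$. Then $|G(xu)/G(x)|$ lies between $u^{-P-1/4}$ and $u^{-P+1/4}$ for $u\ge1$. Also, $G(xu)/G(x)\to u^{-p}$ locally uniformly in $u$, together with all derivatives in $u$.

*Step 1: a linear equation for $W$.* On the triangle,

$$B[G,H]=\int_x^\delta F(x,y)H(y)\,dy,\qquad F(x,y)=2\int_0^{(y-x)/2}G(x+\xi)G(y-\xi)\,d\xi.$$

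Two differentiations give $B''=G^2H+\int_x^\delta F_{xx}H\,dy$, where

$$F_{xx}=-2(GG')\Big(\frac{x+y}2\Big)+2\int_0^{(y-x)/2}G''(x+\xi)G(y-\xi)\,d\xi .$$

Thus $|F_{xx}|\le C|G(x)G(y)|/x$. Also $\mathcal R[G]''=O(|G|/x)$.

Differentiating Eq. (12) twice and dividing by $x^{-2-2n}G$, we find

$$W(x)+\int_1^{\delta/x}K_x(u)W(xu)\,du=w+o(1),\tag{19}$$

where

$$K_x(u)=\frac{xF_{xx}(x,xu)}{G(x)G(xu)}\,u^{-2-2n},\qquad w=-2isD(p)(p+2n)_2\neq0 .$$

The kernel satisfies $|K_x|\le Cu^{-2}$. As $x\to0$ it tends to the kernel $K(u)$ obtained from $G=x^{-p}$.

The symbol $\chi(\rho)=1+\int_1^\infty K(u)u^{-\rho}du$ is analytic for $\operatorname{Re}\rho>-1$. It tends to $1$ at infinity in $\operatorname{Re}\rho\ge-\frac12$, so it has finitely many zeros there. Applying the same computation to $G=x^{-p}$, $H=x^{-q-\rho}$ gives

$$\chi(\rho)=(p+2n+\rho)_2\,\Phi(p,q+\rho),\qquad\operatorname{Re}\rho\ge0 .$$

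*Step 2: limit profiles.* Take any sequence $x_k\to0$, and set

$$M_k=1+\max_{[x_k,\delta]}|W|,\qquad U_k(u)=W(x_ku)/M_k.$$

Then $|U_k|\le1$ for $1\le u\le\delta/x_k$. Gronwall's inequality applied to (19) gives $|U_k|\le Cu^{-C}$ for $u\le1$.

Convolution with the integrable kernel $K$ produces equicontinuous families. So along a subsequence $1/M_k\to\sigma\ge0$ and $U_k\to U$ locally uniformly, with

$$\mathcal LU\equiv U(u)+\int_1^\infty K(u')U(uu')\,du'=\sigma w .$$

This equation is solved by the classical transform method [12]. Let $\vartheta$ be smooth, equal to $1$ for $u\le1$ and to $0$ for $u\ge2$. The function $g=\mathcal L(\vartheta U)-\sigma w\vartheta$ vanishes for $u\ge2$ and is $O(u)$ as $u\to0$. So its Mellin transform $\tilde g(\rho)=\int g\,u^{\rho-1}du$ is analytic for $\operatorname{Re}\rho>-1$.

The transform of $\vartheta U$, for large $\operatorname{Re}\rho$, equals $(\tilde g+\sigma w\tilde\vartheta)/\chi$. The transform of $(\vartheta-1)U$, for $-1<\operatorname{Re}\rho<0$, equals the continuation of the same function. Mellin inversion therefore expresses $U$ as a finite sum of residues,

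$$U(u)=\sum_{\operatorname{Re}\rho\ge0}u^{-\rho}Q_\rho(\ln u).\tag{20}$$

Here the $Q_\rho$ are polynomials, and $\chi(\rho)=0$ for each $\rho\ne0$ that occurs. Since $U$ is bounded for $u\ge1$, $Q_0$ is a constant.

*Step 3: the second equation.* In Eq. (13) put $x=x_ku$, divide by $M_k^2x_k^{-2-4n}/G(x_k)$, and differentiate $m$ times in $u$. We pass to the limit as distributions on $0<u<\Lambda$, for any $\Lambda>1$.

The rescaled $G$ tends to $u^{-p}$, and the rescaled $H$ tends to $V=u^{-q}U$. For $u\ge1$ the rescaled $H$ is bounded by $u^{P-7/4}$. The $j$th derivative of the rescaled $G$ is bounded by $Cu^{-P-j+1/4}$.

Split $B$ into two parts, in the rescaled variables.

- Where $\min(y_1,y_2)<\Lambda$, the integrand is $O(\max(y_1,y_2)^{-3/2})$. Dominated convergence applies directly.
- Where $y_1,y_2>\Lambda$, all $m$ derivatives fall on $G$. Dominated convergence applies because $m>P+3$.

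In $\mathcal R[H]$, the part with $y<\Lambda x_k$ has relative size $O(x_k)$. The rest is smooth in $x$, with derivatives $O(M_kx_k^{-1-2n})$. After $m$ differentiations in $u$ its relative size is $O(x_k^m|G(x_k)|)\to0$.

Let $\mathcal D=\lambda$ for $d=0$ and $\mathcal D=d\,\partial_u^2$ for $d>0$. The limit equation is

$$\sigma\,\partial_u^m\mathcal DV=-\frac i{2s}\,\partial_u^mB_\infty[V,u^{-p}].\tag{21}$$

Here $B_\infty$ has infinite upper limits, and its derivative is defined by the splitting just described.

For $V=u^{-q'}$ this derivative is analytic in $q'$. For large $\operatorname{Re}q'$, and hence by continuation, it equals

$$(-1)^m(q'+l)_m\,\Phi(q',p)\,u^{-q'-l-m},\qquad l=p+q'-2 .$$

Products of two different powers, and logarithms, are handled by homogeneity and by differentiation in the exponents.

*Step 4: conclusion.* Suppose that (20) contains nonzero exponents. Let $\rho$ be one of largest modulus, and let $j=\deg Q_\rho$. Apart from a common power of $u$, the term $u^{-2\rho}\ln^{2j}u$ occurs in (21) only on the right, and only from the square of the top term of $u^{-\rho}Q_\rho$.

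Its coefficient is a nonzero multiple of $(q'+l)_m\Phi(q',p)$ with $q'=q+\rho$. But $\chi(\rho)=0$, so Lemma 2 shows that this coefficient is not zero. This contradicts (21).

Hence $U$ is constant, and

$$\chi(0)U=\sigma w,\qquad U\,(q+2n)_m\Big[\sigma D(q)+\frac i{2s}U\Phi(q,p)\Big]=0 .$$

If $W$ were unbounded, we could choose $x_k$ with $|W(x_k)|=M_k-1\to\infty$. Then $\sigma=0$ and $|U|=1$, and the two relations again contradict Lemma 2.

So $W$ is bounded and $\sigma>0$. The first relation gives $\chi(0)\ne0$ and $W(x_k)\to w/\chi(0)=W_0$. As the sequence was arbitrary, (17) holds. The second relation then gives (18). ∎

### F. The pre-exponential factor

*Proof of Theorem 2.* By Theorem 1, $sb\le\beta$. So Lemmas 1 and 3 apply at $t_0=s(a+ib)$ for any real $a$. The kernel of $T_{-s/2}$ gives

$$G_a(x)=\frac{e^{-i(t_0-ix)^2/2s}}{\sqrt{-2\pi is}}\int A(t)\,e^{(b-ia)t-it^2/2s-xt/s}\,dt,\qquad H_a=\overline{G_{-a}}\,.$$

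Negative and bounded $t$ contribute $O(1)$. In the rest, insert (4) and put $t=su/x$.

By Potter's bounds [13], $e^{-u}f(su/x)/f(s/x)$ tends to $e^{-u}u^\mu$ in $L^1$. Terms that retain a linear or quadratic phase vanish in the limit by the Riemann–Lebesgue lemma. For $a=a_j$ one term remains:

$$G_a(x)\sim\frac{C_je^{i\phi_j-it_0^2/2s}}{2\sqrt{-2\pi is}}\,\Gamma(p)\Big(\frac sx\Big)^{1+i\gamma_j}f\Big(\frac sx\Big),\qquad p=1+\mu+i\gamma_j.\tag{22}$$

For all other $a$, $G_a=o(f(s/x)/x)$.

Each derivative in $x$ inserts a factor $-t/s$ into the integral, so the same argument verifies the hypothesis of Lemma 3. Write $p=1+n+\nu$ and $q=1+n-\nu$, so that $\nu=\mu-n+i\gamma_j$.

*Zero average dispersion.* Here $l=0$, and (14) gives $\Phi(p,q)=\sum_{k\ge1}1/[k(k+\nu)]$. The bracket in (18) equals

$$2\lambda\sum_{k\ge1}\frac1{k^2-\nu^2}=\lambda\,\frac{1-\pi\nu\cot\pi\nu}{\nu^2}.$$

The factor $(1-\nu)_m$ only cancels the simple poles at $\nu=1,\ldots,m$ and leaves nonzero values there. In particular $\nu=1$ is not a root.

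The sum is nonreal unless $\nu^2$ is real, and it is positive for $\nu^2<1$. Since $\operatorname{Re}\nu>-1$, this proves that $\gamma_j=0$ and that Eq. (5) holds.

*Positive average dispersion.* Here $l=2$, and (14) gives

$$\Phi(p,q)=\sum_{k\ge4}\frac{(k-2)(k-3)}{k(k^2-1)(k+\nu)} .$$

Also $D(p)=d(2+\nu)(3+\nu)$ and $D(q)=d(2-\nu)(3-\nu)$. Combining the two series term by term, the bracket in (18) equals

$$2d\sum_{k\ge4}\Big[\frac{10(k-3)}{k(k^2-1)}-\frac{(4-\nu^2)(k^2-9)}{(k^2-1)(k^2-\nu^2)}\Big]=2d\Big[\frac53-\Theta(\nu^2)\Big].$$

The factor $(4-\nu)_m$ again only cancels poles. So Eq. (7) holds. The cubic law would require $\nu=2$, where $\Theta=0$.

The function $\Theta(u)$ is a positive combination of the fractions $(4-u)/(k^2-u)$, $k\ge4$. Hence it is nonreal for nonreal $u$ and decreases between its poles. Moreover, $\Theta(-\infty)=+\infty$ and $\Theta(0)<4\sum_{k\ge4}k^{-2}<\frac43$.

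Therefore Eq. (7) has exactly one root $\nu^2=-\alpha^2<0$ below $16$, and exactly one root between each pair of consecutive poles. Since $\operatorname{Re}\nu>-2$, these give the two possibilities in (ii).

To obtain closed forms, use

$$\frac{(k-2)(k-3)}{k(k^2-1)}=\frac1{k-1}-\frac6k+\frac6{k+1}.$$

Summation gives

$$\frac{\Phi(p,q)}{D(p)}=\frac{Y(\nu)}{d\,\nu(1-\nu^2)},\qquad Y(\nu)=\frac{3(1+\nu)}{3+\nu}-\sum_{k\ge2}\Big(\frac1{k-1}-\frac1{k+\nu}\Big).$$

For $\nu=i\alpha$, condition (18) says that $Y(i\alpha)$ is real, which is Eq. (6). Then $\operatorname{Re}\Phi=5Y(i\alpha)/(1+\alpha^2)$. The series for $\Phi$ shows that this is positive, so $Y(i\alpha)>0$. For $\gamma=\pm\alpha$, Eq. (17) becomes

$$W_0=\frac{2sd\,\gamma(1+\gamma^2)}{Y(i\alpha)}.$$

*Partners and amplitudes.* Suppose that $a_k=-a_j$, where $k=j$ is allowed. By (22), with $t=s/x$,

$$W\sim\frac{s^{1+2n}}{8\pi}\,C_jC_ke^{i(\phi_j-\phi_k)}\,\Gamma(p_j)\overline{\Gamma(p_k)}\;t^{i(\gamma_j-\gamma_k)}\,\frac{f(t)^2}{t^{2n}} .$$

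This must tend to $W_0\ne0$. Hence $\gamma_j=\gamma_k$, and $f(t)/t^n$ has a positive limit. For $d=0$ that would give $\mu=0$, which contradicts (5). This completes (i).

For $d>0$ we may then normalize $f(t)=t$. Using $|\Gamma(2+i\gamma)|^2=\pi\gamma(1+\gamma^2)/\sinh\pi\gamma$, we obtain Eq. (8) with

$$C_*^2=\frac{16\,d\,\sinh\pi\alpha}{s^2\,Y(i\alpha)},\qquad Y(i\alpha)\approx0.127 .\tag{23}$$

If $k=j$, the left side of (8) is positive, so $\gamma_j=\alpha$.

Finally, if $f(t)=t$ and a wave had no partner, then $G=O(x^{-2})$ and $H=o(x^{-2})$. This would give $W\to0$, contrary to (17). ∎

In case 2 of Theorem 1 the oscillations in time are hidden under a nonoscillating tail. Lemma 3 still applies to the spectrum, through the Fourier integral for $v$. Thus a tail of $\hat A$ of the form (4), with $s\omega^2/2$ in place of $t^2/2s$, has the same admissible $\mu$ and $|\gamma_j|$.

### G. Comparison with the published fit

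Equation (9) can be compared with the numerical fit reported in Ref. [6] for $s=\lambda=1$ and $d=0.1$. With the prefactor $30\lambda|t|^3/C_1$ as printed there, that fit is

$$A\simeq2.171\,t^3e^{-3.2483t}\cos(t^2/2+0.1443\,t-0.1276).$$

The slope $\alpha/t$ of the logarithmic phase has the sign of the fitted slope $0.1443$ and equals it at $t\approx14.1$. Matching the two envelopes and their derivatives at that point gives $b\approx3.11$ and an amplitude of about $58$. Equation (23), which has no adjustable parameter, gives $C_*\approx61$.

Corrections of relative order $1/t$ are ignored in this comparison, so it is only indicative. It suggests that the fit was tracking the law (9) over a finite interval.

## IV. Conclusion

The linear and cubic pre-exponential factors of Refs. [5,6] do not occur for any DM soliton with $d\ge0$. A tail of the form (4) must obey Eq. (5) at zero average dispersion, and Eqs. (6)–(8) at positive average dispersion. The decay rates in time and frequency satisfy $\beta=sb_0$, unless the nonoscillating tail $e^{-\sqrt{\lambda/d}\,|t|}$ dominates.

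The singularities behind these tails are branch points. Their complex exponents for $d>0$ resemble those found in the Painlevé analysis of the complex Ginzburg–Landau equation [14].

Three questions remain open: whether $\beta$ is always finite, whether every oscillating tail has the form (4), and which root a given soliton selects. By Eq. (17), the higher roots require $H$ to vanish to higher order at the singular point. I therefore conjecture that the generic factor is $|t|^{1.4303\ldots}$ for $d=0$, and $|t|$ with the phase $\pm\alpha\ln|t|$ for $d>0$.
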